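\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\tw}{tw}
\newcommand{\ta}{\operatorname{tree}\text{-}\alpha}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\par\medskip}

\title[Excluding a series-parallel induced minor]{A polynomial grid-type theorem for graphs\\ excluding a series-parallel induced minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every series-parallel graph $H$ there is a constant $c$ such that, for all $k,n\geq2$, every $n$-vertex $H$-induced-minor-free graph of treewidth at least $(k\log n)^c$ contains $K_{k,k}$ as a subgraph or as an induced minor. It follows that a hereditary class excluding such an induced minor has polylogarithmic tree-independence number if and only if its balanced complete bipartite induced minors have polylogarithmic order.

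Chudnovsky, Codsi, Lokshtanov, Milani\v{c} and Sivashankar conjectured that excluding $K_{t,t}$ and a planar graph $H$ as induced minors forces polylogarithmic tree-independence number. This was recently refuted. Our theorem proves the conjecture for every $H$ of treewidth at most two, and we show that it already fails for the $2$-subdivision of $K_4$. Consequently, if $H$ arises from a graph $F$ by subdividing every edge at least twice, then the conjecture holds for $H$ exactly when $F$ has no $K_4$ minor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}
Graphs are finite and, unless called multigraphs, simple. Logarithms are to base two.

By the Grid Theorem of Robertson and Seymour \cite{RS}, large treewidth is always witnessed by a large grid minor. For induced subgraphs, the natural witnesses are complete graphs, complete bipartite graphs, subdivided walls and their line graphs. Abrishami, Alecu, Chudnovsky, Hajebi and Spirkl \cite{VII} showed that these \emph{basic obstructions} suffice in $H$-free graphs precisely when $H$ is a subdivided star forest.

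Two further phenomena occur in general. The first is a large complete bipartite induced minor, as in the construction of Davies used in \cite{VII}; see also \cite{XVI}. The second is seen in the layered wheels of Sintiari and Trotignon \cite{ST}, whose treewidth is unbounded but only logarithmic in the number of vertices. Polylogarithmic width still yields quasi-polynomial algorithms, so it matters whether the second phenomenon is always this mild.

The question is usually posed for the \emph{tree-independence number} $\ta(G)$, the least $k$ such that $G$ has a tree decomposition in which no bag contains a stable set of size $k+1$. A parameter is \emph{polylogarithmic} in a class if, for some $c$, it is at most $(\log n)^c$ on every member with $n\geq 3$ vertices.

\begin{conjecture}[Chudnovsky, Codsi, Lokshtanov, Milani\v{c} and Sivashankar \cite{TIV}]\label{conj}
For every planar graph $H$ and every $t$, the graphs with neither $H$ nor $K_{t,t}$ as an induced minor have polylogarithmic tree-independence number.
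\end{conjecture}

The conjecture holds when $H$ is a forest, by \cite{Hajebi} and \cite{CEL}, and when an induced star is excluded as well \cite{TIVII}. For general $H$ there is a subpolynomial bound \cite{CCFL,TIIX}. However, Conjecture~\ref{conj} was recently refuted \cite{counter}. This leaves the problem of locating the boundary: for which $H$ is it true?

\subsection*{Our results}
A graph is \emph{series-parallel} if it has no $K_4$ minor, or equivalently, if it has treewidth at most two. We prove the following grid-type theorem.

\begin{theorem}\label{grid}
For every series-parallel graph $H$ there is a constant $c$ such that, for all integers $k,n\geq 2$, every $n$-vertex $H$-induced-minor-free graph of treewidth at least $(k\log n)^c$ contains $K_{k,k}$ as a subgraph or as an induced minor.
\end{theorem}

Either outcome forces treewidth at least $k$. So in these graphs, two kinds of bicliques determine the treewidth up to a polynomial in their order and in $\log n$.

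Some dependence on $n$ is necessary. Indeed, there are (theta, triangle)-free graphs of arbitrarily large treewidth \cite{ST}. They have no $K_{2,3}$ subgraph and no $K_{3,4}$ induced minor \cite{CHKTW}, and by \cite[Theorem 5.1]{VII} they exclude a long subdivision of $K_{2,3}$ as an induced minor.

The exponent in Theorem~\ref{grid} does not depend on $k$, and this leads to a characterization. Let $\beta(G)$ be the largest $k$ such that $K_{k,k}$ is an induced minor of $G$.

\begin{theorem}\label{hereditary}
Let $\mathcal C$ be a hereditary class that excludes some series-parallel graph as an induced minor. Then $\ta$ is polylogarithmic in $\mathcal C$ if and only if $\beta$ is. In particular, Conjecture~\ref{conj} holds for every series-parallel $H$.
\end{theorem}

By \cite{DFGKM,DMS}, \textsc{Maximum Weight Independent Set} can therefore be solved in quasi-polynomial time in every class that excludes a series-parallel graph and a complete bipartite graph as induced minors.

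Treewidth two cannot be replaced by treewidth three in either theorem. In fact, for sufficiently subdivided graphs we determine the boundary exactly.

\begin{theorem}\label{exact}
Let $H$ be obtained from a graph $F$ by subdividing every edge at least twice, and let $t\geq 19$. The graphs with neither $H$ nor $K_{t,t}$ as an induced minor have polylogarithmic tree-independence number if and only if $F$ is series-parallel.
\end{theorem}

The upper bounds come from Theorem~\ref{main}, which applies to all region intersection graphs $H$ over series-parallel graphs. This family also includes every chordal graph and every circular-arc graph. Its proof yields a version of Menger's theorem with pairwise anticomplete paths (Theorem~\ref{menger}). We do not classify every planar $H$: those that lie outside this family, but have no $2$-subdivided $K_4$ as an induced minor, are left open.

Here is the idea of the proof. A vertex-minimal family of disjoint paths can be given a common time axis so that edges between the paths join simultaneous vertices. Call a set of these paths dense in a time window if few of them are pairwise anticomplete there. A large dense set has a large subset that is dense in several consecutive windows, and this provides series compositions. Now halve a window repeatedly, discarding a few paths each time to keep the set dense. This can succeed only about $\log n$ times. Where it fails, we find two dense sets that are anticomplete to each other throughout a common window, and this provides parallel compositions.

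\subsection*{Outline of the paper}
Section~\ref{prelim} collects terminology and the four theorems on which we rely. Section~\ref{construction} gives the construction for the ``only if'' direction of Theorem~\ref{exact}. In Section~\ref{statement} we state Theorem~\ref{main} and derive the results above. The time axis is introduced in Section~\ref{timed}, and Sections~\ref{seriessec} and~\ref{parallelsec} find dense sets in series and in parallel. Section~\ref{linesec} assembles these into line graphs, and Section~\ref{finalsec} completes the proof.

\section{Preliminaries}\label{prelim}

\subsection*{Touching sets and induced minors}
We identify induced subgraphs with their vertex sets, and connected sets are non-empty. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=N(X)\cup X$. Two sets \emph{touch} if they intersect or some edge joins them. Otherwise they are \emph{anticomplete}.

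The \emph{touching graph} of a family of disjoint connected sets has these sets as its vertices, two being adjacent when they touch. The \emph{induced minors} of $G$ are the graphs isomorphic to such touching graphs. The $r$-subdivision $F^{(r)}$ is obtained by subdividing each edge of $F$ exactly $r$ times. Every $h$-vertex graph is an induced minor of $K_h^{(1)}$. The clique number of $G$ is $\omega(G)$.

\subsection*{Known results}
The first theorem below is proved in the cited papers under the weaker hypothesis that no subdivision of $H$ is an induced subgraph.

\begin{theorem}[Bourneuf, Buci\'c, Cook and Davies \cite{BBCD}; Gir\~ao and Hunter \cite{GH}]\label{degree}
For every graph $H$ there is an integer $d\geq1$ such that, for all $s\geq 2$, every $H$-induced-minor-free graph $G$ with no $K_{s,s}$ subgraph has average degree less than $s^d$. In particular, $G$ is $s^d$-colorable and has at most $s^d|V(G)|$ edges.
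\end{theorem}

\begin{theorem}[Korhonen and Lokshtanov \cite{KL}]\label{separator}
For every graph $H$ there is an integer $\gamma\geq 1$ such that the vertex set of every $H$-induced-minor-free graph $G$ has a partition $(A,S,B)$ with $A$ anticomplete to $B$, $|A|,|B|\leq 2|V(G)|/3$ and $|S|\leq\gamma\sqrt{|E(G)|}$.
\end{theorem}

\begin{theorem}[Campbell et al.\ \cite{had}]\label{hadwiger}
For every planar graph $H$ there is a polynomial $p$ such that every $H$-induced-minor-free graph with no $K_s$ minor has treewidth at most $p(s)$.
\end{theorem}

\begin{theorem}[Chudnovsky, E S and Lokshtanov \cite{CEL}]\label{cel}
A hereditary class has polylogarithmic tree-independence number if and only if there is a constant $c$ such that every member $G$ with $n\geq3$ vertices satisfies $\tw(G)\leq(\omega(G)\log n)^c$.
\end{theorem}

\section{A construction with no subdivided $K_4$}\label{construction}

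Counterexamples to Conjecture~\ref{conj} were given in \cite{counter}. We need ones that exclude $K_4^{(2)}$. Like layered wheels \cite{ST}, ours use vertices that have a neighbor on every path through part of the graph.

\begin{theorem}\label{lower}
For infinitely many $n$, there is an $n$-vertex bipartite graph $G$ with neither $K_4^{(2)}$ nor $K_{19,19}$ as an induced minor and with $\ta(G)\geq 2^{\sqrt{2\log n}-4}$.
\end{theorem}

We define graphs $G_r$ for $r\geq0$, each with a list of $2^r$ \emph{left ports} and a list of $2^r$ \emph{right ports}. The graph $G_0$ is one vertex, which is both its left and its right port.

An \emph{$r$-chain} is a sequence of one or more disjoint copies of $G_r$, with a \emph{gate} between every two consecutive copies. A gate consists of $2^r$ new vertices. Its $i$th vertex is adjacent to the $i$th right port of the earlier copy and to the $i$th left port of the later one. The left ports of the chain are those of its first copy, and the right ports are those of its last copy.

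To obtain $G_{r+1}$, take three disjoint $r$-chains $C_1,C_2,C_3$, each with $2^r$ gates. For $1\leq i\leq 2^r$, add a vertex $y_i$ adjacent to every vertex in the $i$th gate of each of the three chains. These are the \emph{hubs of level $r+1$}. The left ports of $G_{r+1}$ are those of $C_1$ followed by those of $C_3$. The right ports are those of $C_2$ followed by those of $C_3$.

Every edge has exactly one end in a gate, so $G_r$ is bipartite. The closed neighborhoods of the hubs are pairwise disjoint and contain no ports. A \emph{traversal} is a path from a left port to a right port.

\begin{lemma}\label{traversal}
The graph $G_r$ has $2^r$ disjoint traversals, and every two traversals of $G_r$ touch.
\end{lemma}

\begin{proof}
Both statements hold for $G_0$; assume them for $G_r$. Then each of $C_1,C_2,C_3$ has $2^r$ disjoint traversals. For each $i$, follow the $i$th traversal of $C_1$ to the $i$th gate, pass through $y_i$, and follow the $i$th traversal of $C_2$ from its $i$th gate onwards. Together with the traversals of $C_3$, this gives $2^{r+1}$ disjoint traversals of $G_{r+1}$.

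Each set $N[y_i]$ separates the left ports from the right ports, so a traversal through $y_i$ touches all traversals. Two traversals avoiding every $y_i$ both lie in $C_3$. They contain traversals of its first copy of $G_r$, and so they touch.
\end{proof}

We also need coordinates. The $j$th \emph{column} of $G_{r+1}$ consists of the $j$th copies of $G_r$ in $C_1$, $C_2$ and $C_3$. In an $(r+1)$-chain, number all columns consecutively from left to right. The vertices of column $j$ have \emph{position} $j$, and the gate vertices and the hub (if any) between columns $j$ and $j+1$ have position $j+\frac12$. Positions of adjacent vertices differ by at most $\frac12$. A hub of level $r+1$ is adjacent to all other vertices of its position.

Deleting the hubs of level $r+1$ from an $(r+1)$-chain leaves a disjoint union of $r$-chains. Indeed, the second halves of its gates join all the copies of $C_3$, and the first halves join each copy of $C_2$ to the next copy of $C_1$.

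\begin{lemma}\label{noK4}
No $G_r$ has $K_4^{(2)}$ as an induced minor.
\end{lemma}

\begin{proof}
For a chain $C$ and a set $Y$ of hubs, form $C_Y$ as follows. Delete the hubs of $C$ outside $Y$, and contract $N[y]$ for each remaining hub $y$. Then add adjacent vertices $u$ and $v$, with $u$ adjacent to all left ports and $v$ to all right ports.

\sta{\label{contracted}For every $r$-chain $C$ and every $Y$, the graph $C_Y$ has no $K_4$ minor.}

For $r=0$ it is a cycle. Let $r\geq1$. Let $z_1,\dots,z_k$ be the contracted vertices that arise from hubs of level $r$, in order of position, and put $z_0=u$ and $z_{k+1}=v$. The part of $C$ strictly between $z_i$ and $z_{i+1}$, without its hubs of level $r$, is a disjoint union of $(r-1)$-chains $C'$. In each $C'$, only left ports can be adjacent to $z_i$, and only right ports to $z_{i+1}$. Hence $C_Y$ is a subgraph of a graph obtained by gluing the graphs $C'_Y$ along edges to the cycle $z_0z_1\cdots z_{k+1}z_0$ (a single edge if $k=0$). Gluing along an edge creates no $K_4$ minor, and \eqref{contracted} follows by induction.\medskip

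Suppose that sets $V_x$, for $x\in V(K_4^{(2)})$, exhibit $K_4^{(2)}$ as an induced minor of $G_r$. Let $Y$ be the set of hubs in their union, and let $\pi$ be the contraction map to $(G_r)_Y$. For each fiber of $\pi$, the vertices $x$ for which it meets $V_x$ lie in one closed neighborhood of $K_4^{(2)}$.

It follows that the sets $\pi(V_x)$ for the four vertices $x$ of degree three are disjoint. Join every two of them by a path whose interior avoids these two sets and lies in the image of the two sets on the subdivided edge between them. No closed neighborhood contains a vertex of degree three and a subdivision vertex of an edge not incident with it. So the path avoids the other two sets as well. Moreover, if a fiber meets sets of subdivision vertices on two different edges, then its hub belongs to $V_x$, where $x$ is their common end. So the six paths are internally disjoint. This is a $K_4$ minor, contrary to \eqref{contracted}.
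\end{proof}

\begin{lemma}\label{nobiclique}
No $G_R$ has $K_{19,19}$ as an induced minor.
\end{lemma}

\begin{proof}
Suppose otherwise, and call the connected sets on the two sides \emph{red} and \emph{blue}. By Lemma~\ref{traversal}, for each copy of any $G_r$, at most one set of each color contains a traversal of that copy.

An \emph{$r$-strand} is a component of the graph obtained from $G_R$ by deleting all hubs of level greater than $r$. By downward induction, every $r$-strand is an $r$-chain, each of its gates has exactly one neighbor outside the strand, and no other vertex of the strand has a neighbor outside it. Call $r$ \emph{good} if some subchain of an $r$-strand with at most five copies of $G_r$ includes a red set and a blue set. Clearly $R$ is good. Choose $r$ good and minimum, with subchain $C$. Extend $C$ within its strand by one gate and one copy at each end where this is possible, obtaining $C'$.

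\sta{\label{eleven}The chain $C'$ includes at least eleven sets of each color.}

Every red or blue set touches $C$. If it is not included in $C'$, then it contains the outside neighbor of one of the at most six gates of $C'$, or it contains a traversal of one of the at most two added copies. This happens for at most eight sets of each color, which proves \eqref{eleven}.\medskip

In particular $C'$ is not a path, so $r\geq1$. From now on, consider only sets included in $C'$, and use positions in $C'$. A column consists of three copies of $G_{r-1}$. Thus, for each integer $i$, at most three sets of each color have both a position less than $i$ and a position greater than $i$.

Let $p$ be the least value of the maximum position in a red set, and let $j=\lceil p\rceil$. Every red set has a position greater than $j-1$, so all but three have no position below $j-1$. Every blue set has a position less than $j+1$, so all but three have no position above $j+1$. Since red sets touch blue sets, every red set therefore has a position less than $j+2$, and every blue set has a position greater than $j-2$. Applying the bound of three once more, we find that at least five sets of each color have all their positions in $[j-2,j+2]$.

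At most four hubs of level $r$ have positions in this interval. So one of these red sets and one of these blue sets avoid all hubs of level $r$. Their union is connected, and hence lies in a subchain of an $(r-1)$-strand with at most five copies. Thus $r-1$ is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $n_r=|V(G_r)|$. Since $n_r\geq 2^r$, we have
\[n_{r+1}=3(2^r+1)n_r+3\cdot4^r+2^r\leq 10\cdot 2^rn_r,\]
and so $\log n_r\leq (r+3)^2/2$. By Lemma~\ref{traversal}, $G_r$ has a $K_{2^r}$ minor, so every tree decomposition of it has a bag with at least $2^r$ vertices. As $G_r$ is bipartite, $\ta(G_r)\geq2^{r-1}\geq 2^{\sqrt{2\log n_r}-4}$. Lemmas~\ref{noK4} and~\ref{nobiclique} finish the proof.
\end{proof}

\section{Region graphs and statement of the main result}\label{statement}

We call $H$ a \emph{series-parallel region graph} if some series-parallel graph has connected subgraphs $R_v$, for $v\in V(H)$, such that distinct $u,v$ are adjacent in $H$ exactly when $R_u$ and $R_v$ share a vertex. These are the region intersection graphs, in the sense of Lee \cite{Lee}, over series-parallel graphs. Chordal graphs and circular-arc graphs are examples. So is every series-parallel graph $H$: let $R_v$ be the closed neighborhood of $v$ in $H^{(1)}$.

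For an integer $q\geq 2$, we say that $G$ is \emph{$(H,q)$-sparse} if
\begin{itemize}
\item $G$ is $H$-induced-minor-free;
\item $K_{q,q}$ is neither a subgraph nor an induced minor of $G$; and
\item $|V(G)|\leq 2^q$.
\end{itemize}
This property passes to induced subgraphs. Our main result is as follows.

\begin{theorem}\label{main}
For every series-parallel region graph $H$ there is an integer $c$ such that, for every $q\geq2$, no $(H,q)$-sparse graph has a $K_{q^c}$ minor.
\end{theorem}

Most of the work goes into the next statement. For graphs of bounded degree, results of this kind were obtained in \cite{GKL,HNST}. An \emph{$A$--$B$ path} meets $A$ precisely in its first vertex and $B$ precisely in its last.

\begin{theorem}\label{menger}
For every series-parallel region graph $H$ there is an integer $b$ with the following property. If $G$ is $(H,q)$-sparse, $A,B\subseteq V(G)$, and $G$ has $kq^b$ disjoint $A$--$B$ paths, then $G$ has $k$ pairwise anticomplete $A$--$B$ paths.
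\end{theorem}

We first derive the results of the introduction from Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{grid}]
Suppose that neither outcome holds for $G$. Then $G$ is $(H,q)$-sparse for $q=\max\{k,\lceil\log n\rceil\}\leq k\log n$. Since $H$ is planar, Theorems~\ref{main} and~\ref{hadwiger} bound $\tw(G)$ by a polynomial in $q$ that depends only on $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hereditary}]
Tree-independence number does not increase under taking induced minors, and $\ta(K_{k,k})=k$; see \cite{DMS}. Hence $\beta(G)\leq\ta(G)$.

Conversely, suppose that $\beta$ is polylogarithmic in $\mathcal C$. Then $K_{t,t}\notin\mathcal C$ for some $t$. By Ramsey's theorem, a graph $G\in\mathcal C$ has no $K_{s,s}$ subgraph for $s=(\omega(G)+1)^t$. Apply Theorem~\ref{grid} with $k=\max\{s,\beta(G)+1\}$. This bounds $\tw(G)$ by a fixed power of $\omega(G)\log|V(G)|$ whenever $|V(G)|\geq 3$, and Theorem~\ref{cel} applies.
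\end{proof}

The same proofs work for graphs that exclude, as induced minors, an arbitrary planar graph together with a series-parallel region graph.

\begin{proof}[Proof of Theorem~\ref{exact}]
If $F$ is series-parallel then so is $H$, and Theorem~\ref{hereditary} applies. Otherwise $F$ has a subdivision of $K_4$ as a subgraph, so $K_4^{(2)}$ is an induced minor of $H$. The class then contains the graphs of Theorem~\ref{lower}.
\end{proof}

\subsection*{Conventions for the rest of the paper}
Fix a series-parallel region graph $H$, and let $d$ and $\gamma$ be as in Theorems~\ref{degree} and~\ref{separator}. Let $G$ be $(H,q)$-sparse. A \emph{constant} is a positive integer that does not depend on $G$ or $q$. Since $q\geq2$, every fixed polynomial in $q$ is at most a constant power of $q$. Set
\[\Delta=(q^d+2)q^d,\qquad \rho=18\Delta,\qquad \mu=9\rho^2,\qquad T=112\mu^3+36\gamma^2q^d.\]
Theorems~\ref{degree} and~\ref{separator} apply to all induced minors of $G$. In particular, $G$ itself is $q^d$-colorable.

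\begin{lemma}\label{edges}
Every $k$-colorable induced minor $\Gamma$ of $G$ has at most $kq^d|V(\Gamma)|$ edges.
\end{lemma}

\begin{proof}
A $K_{q,q}$ subgraph within two color classes would be induced in $\Gamma$, and hence an induced minor of $G$. So we may apply Theorem~\ref{degree} with $s=q$ to each pair of color classes, and add up the bounds.
\end{proof}

\section{Timed linkages}\label{timed}

A \emph{timed linkage} in $G$ consists of disjoint induced paths, called \emph{tracks}, a positive integer $M\leq|V(G)|$, and an interval $I(v)$ for each vertex $v$ on a track, such that:
\begin{itemize}
\item for each track $v_1v_2\cdots v_k$ there are integers $0=s_0<s_1<\dots<s_k=M$ with $I(v_i)=[s_{i-1},s_i]$ for all $i$; and
\item any two adjacent vertices on the tracks have intersecting intervals.
\end{itemize}

The next lemma is a form of the sweep through a minimal linkage used in proofs of the Grid Theorem \cite{RS,CT}.

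\begin{lemma}\label{sweep}
If $G$ has $N\geq1$ disjoint $A$--$B$ paths, then it has a timed linkage of $N$ tracks, each of which is an $A$--$B$ path.
\end{lemma}

\begin{proof}
Take a minimal induced subgraph $R$ with $N$ disjoint $A$--$B$ paths, and use them as tracks. By minimality they are induced and cover $R$. A \emph{cut} is a set of $N$ vertices meeting all $A$--$B$ paths of $R$. By minimality and Menger's theorem, every vertex of $R$ belongs to a cut.

The cuts are exactly the sets $x$, with one vertex on each track, such that no edge joins a vertex before $x$ on its track to a vertex after $x$ on its track. Order the cuts track by track. The description just given shows that the trackwise minimum $x\wedge x'$ and maximum $x\vee x'$ of two cuts are cuts.

Let $x_1<\dots<x_M$ be a maximal chain of cuts. Each contains a vertex in no earlier cut, so $M\leq|V(G)|$. The cuts $x_1$ and $x_M$ consist of the first and the last vertices of the tracks, respectively. No vertex $v$ lies strictly between $x_j$ and $x_{j+1}$ on its track: if $z$ is a cut containing $v$, then $(z\vee x_j)\wedge x_{j+1}$ would extend the chain. So the chain covers $R$. Let $I(v)$ be the union of the intervals $[j-1,j]$ with $v\in x_j$. If $I(u)$ lies strictly to the left of $I(v)$, then $u$ is before and $v$ is after some $x_j$, and hence $u$ and $v$ are non-adjacent.
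\end{proof}

Fix a timed linkage. Distinct tracks $P,Q$ have a \emph{contact at time $s$} if there are adjacent $u\in P$ and $v\in Q$ with $s\in I(u)\cap I(v)$. For an interval $W\subseteq[0,M]$, let $\Gamma(W)$ be the graph on the tracks in which two tracks are adjacent when they have a contact at some time in $W$.

Let $P[W]$ be the set of vertices of $P$ whose intervals meet $W$, and write $P[s]$ for $P[\{s\}]$. If $W\neq\emptyset$, then $P[W]$ is a subpath of $P$. Three pairwise intersecting intervals have a common point, so $\Gamma(W)$ is the touching graph of these subpaths. In particular, it is an induced minor of $G$.

A \emph{window} is a non-empty closed interval in $[0,M]$. A set $L$ of tracks is \emph{stable in $W$} if it is stable in $\Gamma(W)$, and \emph{dense in $W$} if no $T$ of its tracks form a stable set of $\Gamma(W)$. Density is preserved when $L$ shrinks or $W$ grows. If $L$ is dense in $W$ and $|L|\geq kT$, then $\Gamma(W)[L]$ is not $k$-colorable.

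\begin{lemma}\label{short}
If $L$ is dense in a window $W$ of length less than one, then $|L|<5q^dT$.
\end{lemma}

\begin{proof}
Let $s$ be the integer in $W$ if there is one, and any point of $W$ otherwise. All intervals $I(v)$ have integer ends, so $\Gamma(W)=\Gamma(\{s\})$. Since $|P[s]|\leq2$ for every track $P$, Theorem~\ref{degree} shows that $\Gamma(W)[L]$ has at most $2q^d|L|$ edges. By Tur\'an's theorem it has a stable set of size at least $|L|/(4q^d+1)$, and the lemma follows.
\end{proof}

The following count says that a large stable set of tracks cannot be visited many times by a few other tracks. Times $s_0\leq s_1\leq\dots\leq s_m$ define \emph{periods} $[s_{i-1},s_i]$, indexed by $1\leq i\leq m$. A track $Q$ receives \emph{$r$ visits} from a set $C$ of tracks if there are distinct $P_1,\dots,P_r\in C$ and distinct indices $i_1,\dots,i_r$ such that $Q$ has a contact with $P_j$ in period $i_j$, for every $j$.

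\begin{lemma}\label{visits}
Let $m\geq1$ and $s_0\leq\dots\leq s_m$. Let $B$ and $C$ be disjoint sets of tracks, with $B$ stable in $W=[s_0,s_m]$. If each $Q\in B$ receives $r(Q)$ visits from $C$, then
\[\sum_{Q\in B}r(Q)\leq\Delta\,(|B|+7m|C|).\]
\end{lemma}

\begin{proof}
Mark those vertices on tracks of $C$ whose intervals contain one of $s_0,\dots,s_m$. A \emph{piece} is either a single marked vertex or a component of the subgraph of $G$ induced by the unmarked vertices on tracks of $C$. Each track has at most $2(m+1)$ marked vertices, and deleting them leaves at most $m+2$ subpaths. So there are at most $7m|C|$ pieces.

Let $\Gamma$ be the touching graph of the pieces together with the paths $Q[W]$ for $Q\in B$. It is $(q^d+2)$-colorable: use $q^d$ colors for the marked vertices, one for the other pieces, and one for the paths. By Lemma~\ref{edges}, it has at most $\Delta(|B|+7m|C|)$ edges.

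The intervals of the vertices in an unmarked piece have a connected union that avoids $s_0,\dots,s_m$, and so this union meets at most one period. A marked vertex belongs to only one track. The visits to $Q$ therefore come from distinct pieces, and $Q[W]$ has degree at least $r(Q)$ in $\Gamma$.
\end{proof}

\section{Dense sets in series}\label{seriessec}

\begin{lemma}\label{series}
For every constant $a$ there is a constant $b$ with the following property. Let $W$ be a window and let $L$ be a set of tracks such that $\Gamma(W)[L]$ is not $q^b$-colorable. Then some set of $q^a$ tracks of $L$ is dense in each of five pairwise disjoint windows contained in $W$. In particular, that set is dense in $W$.
\end{lemma}

\begin{proof}
Let $N$ be a constant power of $q$ such that
\[(N/\mu-16\mu^2)/\mu^8\geq\max\{q^a,5q^dT\},\]
and let $q^b=N^d$. By Theorem~\ref{degree}, $\Gamma(W)[L]$ has a $K_{N,N}$ subgraph, with vertex set $V$ say. Choose a contact time in $W$ for each of its $N^2$ edges, and sort the edges by these times. Cut the sorted list into $\mu$ consecutive groups, each with at least $N^2/(2\mu)$ edges. This gives edge-disjoint bipartite graphs $\Gamma_1,\dots,\Gamma_\mu$ on $V$, and times $s_0\leq\dots\leq s_\mu$ in $W$, such that every edge of $\Gamma_i$ has a contact in period $i$.

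For each $i$, start with $V_i=\emptyset$. While some track has at least $N/(8\mu)$ neighbors in $\Gamma_i$ outside $V_i$, call it a \emph{center} and add those neighbors to $V_i$. This takes at most $16\mu$ steps for each $i$. So the set $C$ of all centers has size at most $16\mu^2$.

\sta{\label{manysets}At least $N/\mu$ tracks belong to $\rho$ or more of the sets $V_i$.}

When the process stops, at most $2N\cdot N/(8\mu)$ edges of $\Gamma_i$ have an end outside $V_i$. Hence at least $N^2/(4\mu)$ edges have both ends in $V_i$. As $\Gamma_i$ is bipartite, $|V_i|\geq N/\sqrt\mu$, and so $\sum_i|V_i|\geq3\rho N$. Tracks in fewer than $\rho$ of the sets contribute at most $2\rho N$ to this sum, and any other track contributes at most $\mu$. This proves \eqref{manysets}.\medskip

Let $Q\notin C$ be a track as in \eqref{manysets}. Whenever $Q\in V_i$, some center is adjacent to $Q$ in $\Gamma_i$. These centers are distinct for distinct $i$, because the graphs $\Gamma_i$ are edge-disjoint. Since $\rho=18\Delta$, there are indices $0=i_0<i_1<\dots<i_9=\mu$ such that, for each $j$, the track $Q$ receives $2\Delta$ visits from $C$ in periods $i_{j-1}+1,\dots,i_j$.

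There are at most $\mu^8$ choices for these indices. So one choice works for a set $L'$ of at least $\max\{q^a,5q^dT\}$ tracks outside $C$. Put $W_j=[s_{i_{j-1}},s_{i_j}]$. If $B\subseteq L'$ is stable in $W_j$, then Lemma~\ref{visits} gives
\[2\Delta|B|\leq\Delta(|B|+112\mu^3),\]
and so $|B|<T$. Thus $L'$ is dense in each $W_j$. By Lemma~\ref{short}, no $W_j$ is a single point, and hence $W_1,W_3,W_5,W_7,W_9$ are pairwise disjoint. Any $q^a$ tracks of $L'$ are as required.
\end{proof}

\section{Dense sets in parallel}\label{parallelsec}

We first show that if a dense set runs alongside a stable set, then part of it becomes dense before it has met most of the stable set.

\begin{lemma}\label{early}
For every constant $a$ there is a constant $b$ with the following property. Let $W=[w,w']$ be a window, and let $A,B$ be disjoint sets of at least $q^b$ tracks each, with $A$ dense in $W$ and $B$ stable in $W$. Then there are $s\in W$, $A'\subseteq A$ and $B'\subseteq B$, with $|A'|=|B'|=q^a$, such that $A'$ is dense in $[w,s]$ and anticomplete to $B'$ in $\Gamma([w,s])$.
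\end{lemma}

By reversing time, the same holds with $[s,w']$ in place of $[w,s]$.

\begin{proof}
Let $K=q^a$, and let $k$ be the power of $q$ that Lemma~\ref{series} provides for $a$. Put
\[f=8K(k+1)q^d,\qquad m=8K\Delta+1,\]
and choose $b$ with $q^b\geq kT+mf+7m^2$. Let $N=|B|$, and suppose that the conclusion fails.

For $P\in A$, let $\sigma(P)$ be the least $s\in W$ such that $P$ has at least $N/(2K)$ neighbors in $B$ in the graph $\Gamma([w,s])$. Put $\sigma(P)=\infty$ if there is no such $s$. This is well defined because the contact times of any two tracks form a closed set.

\sta{\label{late}For every $s\in W$, the tracks $P\in A$ with $\sigma(P)>s$ induce a $k$-colorable subgraph of $\Gamma([w,s])$.}

Otherwise, by Lemma~\ref{series}, some $K$ of them form a set $A'$ that is dense in $[w,s]$. Together they have fewer than $N/2$ neighbors in $B$ in $\Gamma([w,s])$. Since $N\geq2K$, we can choose $B'$ among the other tracks of $B$, a contradiction. This proves \eqref{late}.\medskip

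Taking $s=w'$ and using the density of $A$, we see that fewer than $kT$ tracks have $\sigma(P)=\infty$. Sort the remaining tracks by $\sigma$. We obtain disjoint sets $A_1,\dots,A_m\subseteq A$ of size $f$, and times $s_0\leq\dots\leq s_m$ in $W$, such that $s_{i-1}\leq\sigma(P)\leq s_i$ for all $P\in A_i$.

\sta{\label{busy}For each $i$, some $P_i\in A_i$ has contacts in period $i$ with at least $N/(4K)$ tracks of $B$.}

Consider the graph $\Gamma$ induced on $A_i\cup B$ by $\Gamma([w,s_{i-1}))$, where the interval is half-open. Either $\Gamma$ is edgeless, or it is an induced subgraph of $\Gamma([w,s])$ for some $s<s_{i-1}$. In the latter case it is $(k+1)$-colorable, by \eqref{late} and the stability of $B$. By Lemma~\ref{edges}, it has at most $2(k+1)q^dN$ edges. So some $P_i\in A_i$ has at most $2(k+1)q^dN/f=N/(4K)$ neighbors in $B$ in $\Gamma$. Since $\sigma(P_i)\leq s_i$, this proves \eqref{busy}.\medskip

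Apply Lemma~\ref{visits} with $C=\{P_1,\dots,P_m\}$. By \eqref{busy},
\[mN/(4K)\leq\Delta(N+7m^2)\leq2\Delta N,\]
which contradicts the choice of $m$.
\end{proof}

The next lemma is the only place where we use the bound $|V(G)|\leq2^q$.

\begin{lemma}\label{parallel}
For every constant $a$ there is a constant $b$ with the following property. If $L$ is dense in a window $W$ and $|L|\geq q^b$, then there are a window $W'\subseteq W$ and disjoint sets $C,D\subseteq L$ of size $q^a$ that are both dense in $W'$ and are anticomplete in $\Gamma(W')$.
\end{lemma}

\begin{proof}
Let $b_1$ be the constant that Lemma~\ref{early} provides for $a$, and let $b_2$ be the one it provides for $b_1$. Let $k$ be the power of $q$ that Lemma~\ref{series} provides for $a$. Put $R=k(q^{b_2}+T)$, and choose $b$ with
\[q^b\geq(q+1)RT+5q^dT.\]
Suppose that the conclusion fails. The \emph{halves} of a window are the two windows into which its midpoint divides it.

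\sta{\label{stuck}There are a window $U\subseteq W$ and a set $L'\subseteq L$ that is dense in $U$, such that for each half of $U$, the set $L'$ has $R$ disjoint subsets of size $T$ that are stable in that half.}

Start with $(L',U)=(L,W)$. If some half fails the condition, delete from $L'$ a maximal family of disjoint $T$-sets that are stable in that half, and replace $U$ by that half. Fewer than $RT$ tracks are deleted, and $L'$ is again dense in $U$. Since $M\leq2^q$, after $q+1$ such steps $U$ would have length less than one while $|L'|\geq5q^dT$. By Lemma~\ref{short} the process stops earlier, which proves \eqref{stuck}.\medskip

Let $s$ be the midpoint of $U$, and let $U^-$ and $U^+$ be its left and right halves.

\sta{\label{bigstable}For each half of $U$, some set of $q^{b_2}+T$ tracks of $L'$ is stable in that half.}

By symmetry it suffices to consider $U^-$. The $R$ stable sets from \eqref{stuck} induce an $R$-colorable subgraph of $\Gamma(U^-)$ with $RT$ vertices. By Lemma~\ref{edges}, it has at most $R^2Tq^d$ edges. Theorem~\ref{separator} gives a separator of size at most $\gamma R\sqrt{Tq^d}\leq RT/6$. Hence there are two anticomplete sets in this subgraph, each of size at least $RT/6\geq R$. If neither is $k$-colorable, then Lemma~\ref{series} finds $C$ in one and $D$ in the other, with $W'=U^-$. So one of them is $k$-colorable, and it contains a stable set of size $R/k$. This proves \eqref{bigstable}.\medskip

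Take such sets $Y$ for $U^-$ and $X$ for $U^+$. Their intersection is stable in $U$, so it has fewer than $T$ tracks; delete it from both. Now $X$ and $Y$ are disjoint, and each has at least $q^{b_2}$ tracks. The set $X$ is dense in $U$ and stable in $U^+$, so it is dense in $U^-$. Likewise, $Y$ is dense in $U^+$.

Apply Lemma~\ref{early}, with time reversed, to $X$ and $Y$ in $U^-$. We obtain $u\in U^-$ and sets $X'\subseteq X$ and $Y'\subseteq Y$ of size $q^{b_1}$, such that $X'$ is dense in $[u,s]$ and anticomplete to $Y'$ in $\Gamma([u,s])$. In $U^+$ the roles are exchanged: $Y'$ is dense and $X'$ is stable. A second application gives $u'\in U^+$ and sets $D\subseteq Y'$ and $C\subseteq X'$ of size $q^a$, such that $D$ is dense in $[s,u']$ and anticomplete to $C$ in $\Gamma([s,u'])$. Then $C$, $D$ and $W'=[u,u']$ satisfy the conclusion, a contradiction.
\end{proof}

\section{Obtaining a line graph}\label{linesec}

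A \emph{network} $(F,x,y)$ is a multigraph $F$ with terminals $x\neq y$, built by the following rules.
\begin{itemize}
\item A single edge $xy$ is a network.
\item (\emph{Parallel composition.}) If networks $(F_1,x,y)$ and $(F_2,x,y)$ share only the vertices $x$ and $y$, then $(F_1\cup F_2,x,y)$ is a network.
\item (\emph{Series composition.}) If networks $(F_1,x,z)$ and $(F_2,z,y)$ share only the vertex $z$, then $(F_1\cup F_2,x,y)$ is a network.
\end{itemize}
Every loopless multigraph with no $K_4$ minor is a subgraph of a network. Indeed, its underlying simple graph is a subgraph of a $2$-tree, and a $2$-tree with replicated edges is a network.

Let $L$ be a set of tracks and $W=[w,w']$ a window. A \emph{realization} of $(F,x,y)$ in $(L,W)$ is a family of disjoint connected sets $Q_e\subseteq\bigcup_{P\in L}P[W]$, for $e\in E(F)$, such that:
\begin{enumerate}[(R1)]
\item If $e$ is incident with $x$, then $P[w]\subseteq Q_e$ for some $P\in L$. Otherwise no vertex of $Q_e$ has $w$ in its interval. The same holds with $y,w'$ in place of $x,w$.
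\item If $e$ and $f$ have a common end other than $x$ and $y$, then $Q_e$ touches $Q_f$. If they have no common end, then $Q_e$ is anticomplete to $Q_f$.
\end{enumerate}

A realization can be \emph{extended} to any window $[u,u']\supseteq W$, as follows. For each $e$ incident with $x$, take a track $P$ as in (R1) and add $P[[u,w]]$ to $Q_e$. Distinct edges use distinct tracks, and the new vertices have intervals contained in $[0,w)$. So the sets stay disjoint. If $f$ is not incident with $x$, then all intervals of vertices in $Q_f$ lie in $(w,M]$, and so no new vertex has a neighbor in $Q_f$. We obtain a realization in $(L,[u,w'])$, and then proceed symmetrically at $y$.

\begin{lemma}\label{realize}
For every network $(F,x,y)$ there is a constant $a$ such that, whenever $L$ is dense in a window $W$ and $|L|\geq q^a$, the network has a realization in $(L,W)$.
\end{lemma}

\begin{proof}
We use induction on $|E(F)|$. A single edge is realized by any $P[W]$ with $P\in L$. Otherwise $F$ is composed of $F_1$ and $F_2$. Let $a_0$ be a constant that works for both. By extension, it is enough to realize $F$ in some window contained in $W$.

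Suppose that the composition is parallel. For $a$ large enough, Lemma~\ref{parallel} gives $W'$ and sets $C,D$ of size $q^{a_0}$. Realize $F_1$ in $(C,W')$ and $F_2$ in $(D,W')$. The two realizations are anticomplete to each other, and together they realize $F$ in $(L,W')$.

Suppose now that the composition is in series, with middle vertex $z$. Put $K=2q^{a_0}+|E(F)|$. For $a$ large enough, Lemma~\ref{series} gives a set $L'\subseteq L$ of at least $(K^d+2q^d)T$ tracks that is dense in each of five disjoint windows $W_i=[w_i,w_i']\subseteq W$, numbered from left to right.

\sta{\label{buffer}The graph $\Gamma(W_3)[L']$ has a $K_{K,K}$ subgraph such that no vertex on its tracks has an interval meeting both $W_3$ and $W_1\cup W_5$.}

If $v\in P\in L'$ and $I(v)$ meets both $W_1$ and $W_3$, then $P[W_2]=\{v\}$. Since $G$ is $q^d$-colorable and $L'$ is dense in $W_2$, fewer than $q^dT$ tracks have such a vertex. The same holds for $W_3$ and $W_5$, using $W_4$. At least $K^dT$ tracks remain, and they are dense in $W_3$. So they induce a subgraph of $\Gamma(W_3)$ that is not $K^d$-colorable, and \eqref{buffer} follows from Theorem~\ref{degree}.\medskip

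Let $A$ and $B$ be the sides of this subgraph, and take disjoint $L_1,L_2\subseteq A$ of size $q^{a_0}$. Realize $F_1$ in $(L_1,W_1)$ and extend to $[w_1,w_3']$. Realize $F_2$ in $(L_2,W_5)$ and extend to $[w_3,w_5']$. For every edge $e$ incident with $z$, the set $Q_e$ now includes $P[W_3]$ for some $P\in A$. Choose distinct tracks $P_e\in B$ for these edges, and add $P_e[W_3]$ to $Q_e$. Every track of $A$ is adjacent to every track of $B$ in $\Gamma(W_3)$. So the enlarged sets are connected, and they touch pairwise.

We check that this realizes $F$ in $(L,[w_1,w_5'])$. By \eqref{buffer}, every vertex used for $F_2$ or taken from $B$ has its interval in $(w_1',M]$. Similarly, every vertex used for $F_1$ or taken from $B$ has its interval in $[0,w_5)$. This gives (R1). If $e\in E(F_1)$ is not incident with $z$, then the vertices of $Q_e$ have their intervals in $[0,w_1')$. They therefore have no neighbors among the vertices used for $F_2$ or taken from $B$. The symmetric statement holds for $F_2$. Of two edges with no common end, at least one is not incident with $z$, and so (R2) follows.
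\end{proof}

\begin{proof}[Proof of Theorem~\ref{menger}]
Let connected subgraphs $R_v$ of a series-parallel graph $F_0$ represent $H$. Form a multigraph $F$, starting from the vertex set of $F_0$, as follows. For each $v\in V(H)$, add a private copy of every edge of $R_v$, and an edge from one vertex of $R_v$ to a new leaf. The edges added for $v$ form a connected set in the line graph of $F$, and these sets have touching graph $H$.

The multigraph $F$ has no $K_4$ minor, so it is a subgraph of a network $F'$. After adding an edge in series at each end, we may assume that the terminals of $F'$ are not in $F$. By (R2), a realization of $F'$ would make the line graph of $F$, and hence $H$, an induced minor of $G$.

So $F'$ has no realization. By Lemmas~\ref{realize} and~\ref{series}, there is a constant $b$ such that $\Gamma([0,M])$ is $q^b$-colorable for every timed linkage in $G$. Apply Lemma~\ref{sweep} with $N=kq^b$. A largest color class contains $k$ pairwise anticomplete $A$--$B$ paths.
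\end{proof}

\section{Proof of Theorem~\ref{main}}\label{finalsec}

We turn a large complete minor into anticomplete connected sets that are pairwise joined by many disjoint paths. After contraction, this is a stable version of the strong blocks of \cite{VII}. We use the path-growing argument of Gy\'arf\'as \cite{Gyarfas}.

\begin{lemma}\label{gyarfas}
If $X_1,\dots,X_k$ are pairwise touching connected sets, then their union $X$ contains an induced path that touches every $X_i$.
\end{lemma}

\begin{proof}
Work in $G[X]$. Let $C_0=X$ and choose any $v_1\in X$. Suppose that we have an induced path $P=v_1\cdots v_j$ such that $C_{j-1}$ meets $N[v_j]$, and that some $X_i$ does not touch $P$. All such sets $X_i$ lie in one component $C_j$ of $X\setminus N[P]$, and $C_j$ is a proper subset of $C_{j-1}$. So some $v_{j+1}\in C_{j-1}\setminus C_j$ has a neighbor in $C_j$. This vertex belongs to $N(P)$, and it has no neighbor among $v_1,\dots,v_{j-1}$. Hence it extends $P$ to an induced path, and $C_j$ meets $N[v_{j+1}]$. As $X$ is finite, the process ends with a path touching every $X_i$.
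\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $b$ be as in Theorem~\ref{menger}, and put
\[h=|V(H)|,\qquad m=10h^4q^d,\qquad D=m^2q^b.\]
Suppose that $G$ has a complete minor of order $6m^2q^dD$. This number is polynomial in $q$, so it suffices to reach a contradiction.

\sta{\label{block}There are pairwise anticomplete connected sets $J_1,\dots,J_m$ and disjoint families $\mathcal Y_1,\dots,\mathcal Y_m$, each of $D$ connected sets, with the following properties. The members of $\bigcup_i\mathcal Y_i$ are pairwise disjoint, touch pairwise, and are disjoint from $J_1\cup\dots\cup J_m$. Every member of $\mathcal Y_i$ touches $J_i$.}

Split the branch sets of the minor into $mq^d$ groups of $6mD$ sets. Consider one group, and write it as $X_1,Y_1,\dots,X_{3mD},Y_{3mD}$. Let $P$ be the path given by Lemma~\ref{gyarfas} for the sets $X_i$. Let $Y_i'$ be the component of $(X_i\cup Y_i)\setminus P$ that includes $Y_i$. Since $X_i\cup Y_i$ is connected and touches $P$, some vertex of $P$ has a neighbor in $Y_i'$. Assign $Y_i'$ to one such vertex. Over all groups, the sets $Y_i'$ are disjoint, touch pairwise, and avoid all the chosen paths.

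Suppose that in every group some vertex has at least $D$ sets assigned to it. As $G$ is $q^d$-colorable, $m$ of these vertices form a stable set, and they serve as $J_1,\dots,J_m$.

Otherwise, in some group every vertex of $P$ has fewer than $D$ sets assigned to it. Let $J_1$ be the shortest initial subpath of $P$ with at least $D$ assigned sets, skip the next vertex, and repeat on the rest of $P$. Each round uses up fewer than $3D$ assigned sets, so we obtain $m$ subpaths. They are pairwise anticomplete because $P$ is induced. This proves \eqref{block}.\medskip

For each pair $\{i,j\}$, choose $mq^b$ members of $\mathcal Y_i$ and $mq^b$ members of $\mathcal Y_j$, using no set twice overall. Let $R_{ij}$ be their union. Matching the sets from $\mathcal Y_i$ with those from $\mathcal Y_j$ shows that $G[R_{ij}]$ has $mq^b$ disjoint $N(J_i)$--$N(J_j)$ paths. By Theorem~\ref{menger}, it has a family $\mathcal P_{ij}$ of $m$ pairwise anticomplete paths, each touching $J_i$ and $J_j$.

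Any two of the families $\{J_1,\dots,J_m\}$ and $\mathcal P_{ij}$ together have a bipartite touching graph on $2m$ vertices. By Lemma~\ref{edges}, it has at most $4q^dm$ edges.

Choose uniformly at random a sequence of $h$ distinct indices from $\{1,\dots,m\}$. For each pair $\{i,j\}$ of chosen indices, independently choose a uniformly random path from $\mathcal P_{ij}$. The paths for two given pairs touch with probability at most $4q^d/m$. The path for a given pair touches the set $J_\ell$ of a given third chosen index with probability at most $4q^d/(m-2)\leq5q^d/m$. The probability that any of these events occurs is at most $9h^4q^d/m<1$.

For some choice, then, the $h$ sets $J_i$ and the chosen paths have touching graph $K_h^{(1)}$. So $H$ is an induced minor of $G$, a contradiction. This completes the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
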